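\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\bkk}{{\bar{\mathsf{k}}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CGr}{CGr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hod}{Hod}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ser}{Ser}
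\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spe}{sp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Gushel--Mukai varieties over non-closed fields]{Rationality of Gushel--Mukai varieties over~non-closed~fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gushel--Mukai fivefolds and sixfolds are rational over an algebraically closed field.
We prove that, unlike all other Mukai varieties of these dimensions,
they need not be rational over a field over which they have a point:
over every number field, every $p$-adic field, and the reals
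there are unirational examples that are not stably rational.
Furthermore, we determine which classes of curves and surfaces, when represented over the base field,
force a decomposition of the diagonal.
Finally, combining the motivic Serre invariant with Hodge atoms,
we prove that the generic member of a very general pencil of Gushel--Mukai fivefolds is irrational over~$\CC(t)$,
and that a fivefold can be irrational even if all its cycle classes are represented over the base field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A {\sf Gushel--Mukai variety} of dimension~$n$ over a field~$\kk$ of characteristic zero
is a smooth dimensionally transverse intersection
\begin{equation*}
X = \CGr(2,V) \cap \PP^{n+4} \cap Q \subset \PP^{10},
\end{equation*}
where $V$ is a vector space of dimension~$5$, $\CGr(2,V)$ is the cone over the Grassmannian,
and~$Q$ is a quadric. These are the Mukai varieties of genus~$6$.
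If $n \in \{5,6\}$, then $X_\bkk$ is rational~\cite[Proposition~4.2]{DK18}.

For Mukai varieties of higher genus the rationality problem over~$\kk$ has a simple answer,
due to Kuznetsov and Prokhorov.

\begin{theorem}[{\cite[Theorem~1.2]{KP20}}]
\label{theorem:kp}
A Mukai variety of genus $g \ge 7$ and dimension $n \ge 5$ is $\kk$-rational as soon as it has a $\kk$-point.
\end{theorem}

The criteria for geometrically rational Fano threefolds of Picard number one~\cite{HT,BW,KP19} have a similar form:
one asks for a point and, in some cases, for a curve of given degree defined over~$\kk$.
The case of genus~$6$ was left open in~\cite{KP20}.
Our purpose is to find out whether it admits a criterion of this kind.

Our first result shows that Theorem~\ref{theorem:kp} fails in genus~$6$, even for stable rationality.
Recall that $X$ is {\sf universally $\CH_0$-trivial} if $\deg \colon \CH_0(X_F) \to \ZZ$ is an isomorphism for all fields~$F \supset \kk$.
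This is equivalent to the existence of a decomposition of the diagonal,
and holds if $X$ is stably or retract $\kk$-rational~\cite[\S1]{CTP}.

\begin{theorem}
\label{theorem:main}
Let $n \in \{5,6\}$ and let $\kk$ be a field of characteristic zero such that
\begin{itemize}
\item
either $\kk$ has a discrete valuation whose residue field has a separable quadratic extension,
\item
or $\kk$ is formally real.
\end{itemize}
Then there is a Gushel--Mukai variety of dimension~$n$ over~$\kk$ which is $\kk$-unirational
but not universally $\CH_0$-trivial, hence not stably $\kk$-rational.
\end{theorem}

The theorem applies to~$\RR$, to all finitely generated extensions of~$\QQ$ or~$\QQ_p$,
and to function fields of complex varieties of dimension at least~$2$.

One should therefore ask for more than a point.
The {\sf order} of a $2$-cycle~$\Sigma$ on~$X$ is the number
\begin{equation*}
\ord(\Sigma) = \deg(\sigma_2 \cdot \Sigma),
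\end{equation*}
where $\sigma_2$ is the Schubert class of lines in~$\PP(V)$ that meet a given line.
The next theorem shows that its parity is the only relevant invariant of curves and surfaces.

\begin{theorem}
\label{theorem:order}
Let $n \in \{5,6\}$.
\begin{enumerate}
\item
\label{item:odd}
A Gushel--Mukai variety of dimension~$n$ which contains a surface of odd order defined over~$\kk$
is universally $\CH_0$-trivial.
\item
\label{item:even}
There is a Gushel--Mukai variety~$X$ of dimension~$n$ over~$\QQ$ which is not universally $\CH_0$-trivial,
although it contains a line and every class of even order in~$H_4(X(\CC),\ZZ)$ is represented by a cycle defined over~$\QQ$.
\end{enumerate}
\end{theorem}

For rationality itself, no requirement of this kind is sufficient in dimension~$5$, even over a $C_1$-field.

\begin{theorem}
\label{theorem:no-criterion}
Let $\kk$ be the function field of a complex curve.
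There is a Gushel--Mukai fivefold~$X$ over~$\kk$ such that
\begin{enumerate}
\item
$X$ is $\kk$-unirational and universally $\CH_0$-trivial,
\item
every cycle on~$X_\bkk$ is homologically equivalent to a cycle defined over~$\kk$,
\item
$X$ is not $\kk$-rational.
\end{enumerate}
\end{theorem}

Irrationality is the typical behavior here:
we show in Corollary~\ref{corollary:very-general} that it holds for the generic member
of a very general pencil of quadric sections of~$\Gr(2,5)$.

\medskip

Theorem~\ref{theorem:order} and the real case of Theorem~\ref{theorem:main} are elementary;
they are proved in~\S\ref{section:quadrics} with the help of a quadric fibration studied in~\cite{DK18}.

The case of valued fields is treated in~\S\ref{section:valued}.
We degenerate~$X$ to a pair of conjugate hyperplane sections,
so that its points specialize to a singular Gushel--Mukai variety of dimension~$n-2$,
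and we construct on the latter a Brauer class that distinguishes zero-cycles.
This is a variant of the specialization method of~\cite{Voisin,CTP}.
It is closest to the work of Chatzistamatiou and Levine~\cite{CL} on hypersurfaces over valued fields
and to the obstruction of Pavic and Schreieder~\cite{PS},
where zero-cycles on one component of a special fiber are considered modulo curves on the others.

Theorem~\ref{theorem:no-criterion} needs an obstruction of a different nature, which we construct in~\S\ref{section:pencils}.
The motivic Serre invariant~\cite{LS,Nicaise} of a rational fivefold over~$\CC((t))$
is a combination of classes of varieties of dimension at most~$3$.
For our fivefolds it is the class of a Gushel--Mukai fourfold,
and we show that this class is not such a combination
by using the Hodge atoms of Katzarkov, Kontsevich, Pantev, and Yu~\cite{KKPY}.
Atoms were applied to complex Gushel--Mukai fourfolds in~\cite{BMP,BFGMP,Fay},
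to threefolds in~\cite{CCKKM}, and to group actions and their fixed loci in~\cite{CKK}.
The use of Noether's formula and of local invariants of quadratic forms to exclude surfaces
goes back to~\cite{BFGMP} and~\cite{Fay}, respectively; we have to exclude threefolds as well.

\medskip

We do not obtain a necessary and sufficient condition for the rationality of an individual variety.
We also do not know whether a Gushel--Mukai sixfold over~$\CC(t)$ can be irrational,
or whether the fivefolds of Theorem~\ref{theorem:no-criterion} are stably rational.

\section{A quadric fibration and zero-cycles}
\label{section:quadrics}

In this section $X$ is a Gushel--Mukai variety of dimension $n \in \{5,6\}$ over~$\kk$.

\subsection{The quadric fibration}

Since $X$ is smooth, it does not contain the vertex of the cone, so there is a morphism $X \to \Gr(2,V)$.
We denote by~$\cU$ the pullback of the tautological bundle, by~$H$ the hyperplane class,
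and by $\ell_x \subset \PP(V)$ the line corresponding to a point~$x \in X$.
We set $\sigma_i = c_i(V/\cU)$. Consider the projections
\begin{equation*}
X \xleftarrow{\quad p \quad} \PP_X(\cU) \xrightarrow{\quad \rho \quad} \PP(V).
\end{equation*}
The map~$p$ identifies the fiber $\rho^{-1}(v)$ with the intersection~$X_v$ of~$X$ and the cone over $\PP(v \wedge V)$.
Thus $X_v$ is given by one quadratic equation in a projective space of dimension at least~$n-2$.

We say that $X$ is a {\sf quadric section} if $X = G \cap Q$,
where $G = \Gr(2,V)$ for $n = 5$ and $G = \CGr(2,V)$ for $n = 6$.
This excludes only the special fivefolds, and all our examples are quadric sections.
In this case $X_v = \Pi_v \cap Q$, where $\Pi_v \cong \PP^{n-2}$ is $\PP(v \wedge V)$ or the cone over it.

\begin{lemma}
\label{lemma:fibration}
If $X$ is a quadric section, then $\rho$ is flat with smooth generic fiber,
and any geometric point $x \in X$ is a smooth point of~$X_v$ for all but at most one $v \in \ell_x$.
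\end{lemma}

\begin{proof}
No $\Pi_v$ lies in~$X$. Indeed, for $n = 6$ it contains the vertex,
and for $n = 5$ every threefold in~$X$ has even degree by the Lefschetz theorem.
So $\rho$ is a flat family of quadrics, and its generic fiber is smooth because $\PP_X(\cU)$ is smooth.
Any two of the spaces~$\Pi_v$ with $v \in \ell_x$ span the embedded tangent space to~$G$ at~$x$,
hence at most one of them is tangent to~$X$ at~$x$.
\end{proof}

We will use the fact that all irreducible components of a quadric with a smooth rational point are rational.
The first part of the next lemma is the classical argument with a rational multisection.

\begin{lemma}
\label{lemma:unirational}
Let $X$ be a quadric section. If $X(\kk) \ne \varnothing$, then $X$ is $\kk$-unirational.
If~$X$ contains an integral surface of order~$1$ defined over~$\kk$, then $X$ is $\kk$-rational.
\end{lemma}

\begin{proof}
Let $x \in X(\kk)$. By Lemma~\ref{lemma:fibration} all components~$Z_i$ of~$\rho^{-1}(\ell_x)$ are $\kk$-rational,
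hence so are the $\PP^1$-bundles $Z'_i = Z_i \times_X \PP_X(\cU)$.
For $v \notin \ell_x$ the lines joining~$v$ to the points of~$\ell_x$ form a line in~$\Gr(2,V)$, which meets the image of~$X$.
Therefore one of the~$Z'_i$ dominates~$\PP(V)$ via the second projection and~$\rho$.
The generic fiber of $Z'_i \times_{\PP(V)} \PP_X(\cU) \to Z'_i$ is a smooth quadric with a rational point.
Its closure is a $\kk$-rational variety dominating~$X$.

For a surface $\Sigma \subset X$ the cycle $\rho_*[p^{-1}(\Sigma)]$ has degree~$\ord(\Sigma)$, see~\eqref{eq:segre} below.
If $\ord(\Sigma) = 1$, then $p^{-1}(\Sigma)$ is a rational section of~$\rho$ over a hyperplane $\PP^3 \subset \PP(V)$,
and by Lemma~\ref{lemma:fibration} all components of~$\rho^{-1}(\PP^3)$ are $\kk$-rational.
The map $x \mapsto (x, \ell_x \cap \PP^3)$ is birational from~$X$ onto one of them.
\end{proof}

\subsection{Surfaces of odd order}

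\begin{proposition}
\label{proposition:formula}
For any $2$-cycle~$\Sigma$ on~$X$, any field $F \supset \kk$, and any $x \in X(F)$ we have
\begin{equation*}
\ord(\Sigma)\,[x] = \sigma_2 \cdot \Sigma_F \qquad \text{in } \CH_0(X_F).
\end{equation*}
\end{proposition}

\begin{proof}
We may assume $F = \kk$. If $h$ is the hyperplane class of~$\PP(V)$, the definition of Segre classes gives
\begin{equation}
\label{eq:segre}
p_*(\rho^*h^3 \cdot p^*\Sigma) = s_2(\cU) \cdot \Sigma = \sigma_2 \cdot \Sigma.
\end{equation}
Since $h^3 = [\ell_x]$, the class $\rho^*h^3 \cdot p^*\Sigma$ is represented by a zero-cycle supported on~$\rho^{-1}(\ell_x)$.
Let $z$ be a closed point of~$\rho^{-1}(\ell_x)$ with residue field~$L$.
It gives a point $v \in \ell_x(L)$ and an $L$-point of the quadric~$X_v$, which also contains~$x_L$.
Any two rational points of a quadric of positive dimension are rationally equivalent,
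as one sees by taking a plane section through them.
Hence $p_*[z] = [L:\kk]\,[x]$, and the right side of~\eqref{eq:segre} is a multiple of~$[x]$.
It remains to compare the degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:order}\eqref{item:odd}}]
The class $\sigma_3H^{n-5}$ has order~$2$, because $\sigma_1\sigma_2\sigma_3 = 1$ on $\Gr(2,V)$.
Combining it with a surface of odd order, we obtain a $2$-cycle~$\Sigma$ of order~$1$.
By Proposition~\ref{proposition:formula}, applied over residue fields,
every closed point of~$X_F$ is rationally equivalent to a multiple of the zero-cycle $\sigma_2 \cdot \Sigma_F$, which has degree~$1$.
\end{proof}

\subsection{Real varieties containing a plane}

Let $e_1,\dots,e_5$ be a basis of $V = \QQ^5$ and let $p_{ij}$ be the Pl\"ucker coordinates.
The plane $\Pi = \Gr(2,\langle e_3,e_4,e_5 \rangle)$ has order~$0$.

\begin{proposition}
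\label{proposition:real}
For $n \in \{5,6\}$ there is a smooth quadric section~$X$ of dimension~$n$ over~$\QQ$ which contains~$\Pi$
and is not universally $\CH_0$-trivial over any formally real field.
\end{proposition}

\begin{proof}
Set $q_0 = -\sum_{i \le 2 < j} p_{ij}^2$.
Its zero locus in $\Gr(2,V)(\RR)$ is the disjoint union of the point $x_0 = [e_1 \wedge e_2]$ and~$\Pi(\RR)$.
Let $U_1$ and~$U_2$ be disjoint open neighborhoods of these two sets.
A quadratic form~$q$ sufficiently close to~$q_0$ is negative outside $U_1 \cup U_2$.

A general quadric through~$\Pi$ cuts out a smooth divisor in~$\Gr(2,V)$.
Away from~$\Pi$ this is Bertini's theorem. Along~$\Pi$ it holds because such quadrics generate the bundle
$\cN_{\Pi/\Gr(2,V)}^\vee(2)$, whose rank exceeds~$\dim(\Pi)$.
So we can choose~$q$ with rational coefficients, close to~$q_0$ and vanishing on~$\Pi$,
such that $q(x_0) > 0$ and the divisor $\{q = 0\}$ is smooth.

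Let $X$ be this divisor if $n = 5$, and the double cover $y^2 = q$ if $n = 6$.
The image of~$X(\RR)$ in the Grassmannian lies in $U_1 \cup U_2$ and meets~$U_2$.
It also meets~$U_1$, at the first zero of~$q$ on a path from~$x_0$ to~$\Pi(\RR)$.
Thus $X(\RR)$ is disconnected, and $X(R)$ has at least two semi-algebraic components for any real closed field~$R$.
Points of different components are not rationally equivalent~\cite{CTI}.
\end{proof}

By the Lefschetz theorem $H_4(X(\CC),\ZZ) = H_4(\Gr(2,V),\ZZ) \cong \ZZ^2$.
The classes of even order in this group are generated by~$[\Pi]$ and~$\sigma_3H^{n-5}$.
This proves Theorem~\ref{theorem:order}\eqref{item:even}.
Together with Lemma~\ref{lemma:unirational}, the proposition also proves Theorem~\ref{theorem:main} for formally real fields.

\section{Gushel--Mukai varieties over valued fields}
\label{section:valued}

In this section we finish the proof of Theorem~\ref{theorem:main}.
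We write down the examples in~\S\ref{subsection:valued-statement},
construct a Brauer class in~\S\ref{subsection:brauer},
and show in~\S\ref{subsection:valued-proof} that it detects zero-cycles on the generic fiber.

\subsection{The statement}
\label{subsection:valued-statement}

Let $R_0$ be a discrete valuation ring with fraction field~$\kk$, uniformizer~$\pi$, and residue field~$\kappa$.
Assume that $\kappa$ has a separable quadratic extension.
It has a generator of trace~$1$, so it is the residue field of an \'etale $R_0$-algebra
\begin{equation*}
E = R_0[\omega]/(\omega^2 - \omega - u), \qquad u \in R_0^\times.
\end{equation*}
We denote the norm form of~$E$ by
\begin{equation*}
N(z_1,z_2) = z_1^2 + z_1z_2 - uz_2^2.
\end{equation*}

For $n = 6$ we use on~$\PP^{n+4}_{R_0}$ the coordinates
\begin{equation*}
x_1,\ x_2,\ x_3,\ x_4,\ w,\ y,\ a = (a_1,a_2),\ b = (b_1,b_2),\ m.
\end{equation*}
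For $n = 5$ we omit~$y$ from this list and set $y = a_2 + \pi x_4$.
Let $\cG \subset \PP^{n+4}_{R_0}$ be defined by the five Pfaffians of order~$4$ of the skew-symmetric matrix
\begin{equation}
\label{eq:matrix}
\begin{pmatrix}
0 & w & \pi x_1 & a_2 & a_1 + a_2 + \pi x_2 \\
& 0 & -y & -a_1 & -ua_2 + \pi x_3 \\
&& 0 & b_2 & b_1 + b_2 \\
&&& 0 & m \\
&&&& 0
\end{pmatrix}.
\end{equation}
The ten entries above the diagonal are linearly independent over~$\kk$.
Hence $\cG_\kk \cong \Gr(2,5)$ for $n = 5$ and $\cG_\kk \cong \CGr(2,5)$ for $n = 6$.
Let $P_0 \in \cG(R_0)$ be the point with $w = a_1 = m = 1$ and all other coordinates zero.
For a quadratic form~$h$ over~$R_0$ with $h(P_0) = 0$ we set
\begin{equation}
\label{eq:model}
\begin{aligned}
\varphi &= (m - w)(m - 2w - y) + u\bigl(N(b) - y^2\bigr),\\
f &= N(x_3,x_4) - \varphi + \pi h,\\
\cX &= \cG \cap \{ N(x_1,x_2) + \pi f = 0 \}.
\end{aligned}
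\end{equation}
As $h$ varies, the quadrics in the last line form a Zariski dense subset of the linear system of quadrics through~$P_0$.
So for general~$h$ the generic fiber $X = \cX_\kk$ is a smooth quadric section with a $\kk$-point.
By Lemma~\ref{lemma:unirational}, the remaining case of Theorem~\ref{theorem:main} follows from

\begin{theorem}
\label{theorem:valued}
If $X = \cX_\kk$ is smooth, it is not universally $\CH_0$-trivial.
\end{theorem}

\subsection{A Brauer class}
\label{subsection:brauer}

Consider the following subschemes of the special fiber of~$\cX$:
\begin{equation*}
M = \cG_\kappa \cap \{x_1 = x_2 = 0\},
\qquad
Y = M \cap \{f = 0\} = M \cap \{N(x_3,x_4) = \varphi\}.
\end{equation*}
Modulo~$\pi$ the Pfaffian equations are equivalent to
\begin{equation}
\label{eq:pfaffians}
wb = ya, \quad wm = N(a), \quad a_1b_2 = a_2b_1, \quad ym = a_1b_1 + a_1b_2 - ua_2b_2.
\end{equation}
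They do not involve the~$x_i$, so $M$ is a cone whose vertex is the line~$\Lambda$ with coordinates~$x_3,x_4$.
On the chart $w = 1$ of~$M$ we have $b = ya$, $m = N(a)$, and
\begin{equation*}
\varphi = f_1f_2,
\qquad\text{where}\quad
f_1 = N(a) - 1, \quad f_2 = N(a) - 1 - N(1,y).
\end{equation*}

We call a field~$L$ over~$R_0$ {\sf split} if $E \otimes L \cong L \times L$.
Otherwise $N$ is anisotropic over~$L$.
For $g \in L^\times$ we denote by $(E,g) \in \Br(L)$ the class of the cyclic algebra.
It is killed by~$2$, and it vanishes if and only if $g$ is a value of~$N$; in particular, it vanishes if $L$ is split.
Consider the quadratic forms
\begin{align*}
g_1 &= w(m - w), & g_2 &= w(m - w) - N(w,y),\\
g_3 &= m(m - w), & g_4 &= N(b) - y^2.
\end{align*}
Their values at a point of the projective space are defined up to squares.

\begin{lemma}
\label{lemma:alpha}
Let $L \supset \kappa$ be a non-split field and let $P \in Y(L)$.
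Then $g_i(P) \ne 0$ for some~$i$, and the class $\alpha(P) := (E,g_i(P)) \in \Br(L)$ does not depend on the choice of such~$i$.
\end{lemma}

\begin{proof}
Since $N$ is anisotropic, $P \notin \Lambda$. If $w = 1$ at~$P$, then
\begin{equation*}
(g_1,g_2,g_3,g_4) = (f_1,\ f_2,\ N(a)f_1,\ y^2f_1).
\end{equation*}
The lemma follows in this case from $f_1 - f_2 = N(1,y) \ne 0$ and $f_1f_2 = N(x_3,x_4)$.

If $w = 0$, then~\eqref{eq:pfaffians} gives $a = 0$ and $ym = 0$.
If $y = 0$, the four values are $(0,\,0,\,m^2,\,N(b))$. They are norms, and they do not all vanish because $P \notin \Lambda$.
If $y \ne 0$, then $m = 0$ and the values are $(0,\,uy^2,\,0,\,g_4)$.
Here $g_2 \ne 0$, and $g_2g_4 = y^2\varphi = y^2N(x_3,x_4)$ is a norm.
\end{proof}

If $L$ is split, we set $\alpha(P) = 0$ for all $P \in Y(L)$. Then $\alpha$ commutes with field extensions.
For a field $F \supset \kappa$ we define a homomorphism on zero-cycles
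\begin{equation*}
\chi \colon Z_0(Y_F) \longrightarrow \Br(F)[2], \qquad [P] \longmapsto \cores_{F(P)/F}\alpha(P).
\end{equation*}
For any finite extension $L/F$ and $P \in Y(L)$, its value on the pushforward of~$P$ is $\cores_{L/F}\alpha(P)$.
In particular, this value is zero if $L$ is split.

\begin{lemma}
\label{lemma:chi}
The homomorphism~$\chi$ factors through~$\CH_0(Y_F)$.
It vanishes on the image of the map $\CH_1(M_F) \to \CH_0(Y_F)$ given by intersection with the quadric $\{f = 0\}$.
\end{lemma}

\begin{proof}
Let $\Gamma \to Y_F$ be a morphism from a regular projective integral curve,
and let $\beta \in \Br(F(\Gamma))$ be the value of~$\alpha$ at its generic point.
We claim that at any closed point $\xi \in \Gamma$ the class~$\beta$ comes from~$\Br(\cO_{\Gamma,\xi})$ and has value~$\alpha(\xi)$.
This is clear if $F(\Gamma)$ is split, so assume $\beta = (E,g)$ as in Lemma~\ref{lemma:alpha}.
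If $F(\xi)$ is not split, that lemma allows us to take for~$g$ one of the~$g_i$ that does not vanish at~$\xi$.
If $F(\xi)$ is split, then $\xi$ splits in $E \otimes F(\Gamma)$, so some norm has valuation~$1$ at~$\xi$.
We may therefore assume that $g$ is a unit at~$\xi$, and then $(E,g(\xi)) = 0 = \alpha(\xi)$.
This proves the claim. Thus $\beta \in \Br(\Gamma)$, and $\beta$ pairs trivially with principal divisors~\cite[\S6.4]{CTS}.

The complement $M_F \setminus \Lambda$ is the total space of a vector bundle of rank~$2$, so its group~$\CH_1$ vanishes.
Hence $\CH_1(M_F)$ is generated by~$\Lambda$.
The quadric cuts out on~$\Lambda$ the scheme $\{N(x_3,x_4) = 0\}$, whose residue fields are split.
\end{proof}

Let $Y^\circ \subset Y$ be given by $w = 1$ and $y = a_2$ (for $n = 5$ the second condition is automatic).
This is the affine conic bundle
\begin{equation*}
N(x_3,x_4) = f_1f_2
\end{equation*}
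over the plane with coordinates~$a_1,a_2$, where now
\begin{equation*}
f_1 = N(a_1,a_2) - 1, \qquad f_2 = (a_1 - 1)a_2 + a_1^2 - 2.
\end{equation*}
Both polynomials are absolutely irreducible, in any characteristic.
From now on $\eta$ is the generic point of~$Y^\circ$ and $F = \kappa(\eta)$.
The field~$F$ is not split, because $Y^\circ$ is geometrically integral.
We denote by $\bar{P}_0 \in Y(\kappa)$ the reduction of~$P_0$.

\begin{lemma}
\label{lemma:nonconstant}
We have $\alpha(\eta) \ne \alpha(\bar{P}_0)$ in~$\Br(F)$.
\end{lemma}

\begin{proof}
Since $g_2(\bar{P}_0) = -1$, the difference of the two classes is $(E,-f_1)$.
The field~$F$ is the function field of a conic over~$\kappa(a_1,a_2)$,
so the kernel of $\Br(\kappa(a_1,a_2)) \to \Br(F)$ is generated by the class $(E,f_1f_2)$ of this conic.
If the difference vanished, one of~$-f_1$ and~$-f_2$ would be a value of~$N$ over~$\kappa(a_1,a_2)$.
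But the function field of the curve $\{f_i = 0\}$ is not split, so every nonzero value of~$N$ has even valuation along it.
\end{proof}

\subsection{The proof}
\label{subsection:valued-proof}

The chart $w = 1$ of~$\cG$ is an affine space over~$R_0$ with coordinates $x_1,\dots,x_4,a_1,a_2$, together with~$y$ if $n = 6$.
Consider its subscheme given by $x_1 = x_2 = f = 0$, together with $y = a_2$ if $n = 6$.
This subscheme lies in~$\cX$, has special fiber~$Y^\circ$, and is smooth over~$R_0$ at~$\eta$.
Let $R$ be the completion of its local ring at~$\eta$ and let $K$ be the fraction field of~$R$.
Then $R$ is a complete discrete valuation ring with uniformizer~$\pi$ and residue field~$F$,
and there is a tautological point $P_1 \in \cX(R)$ with reduction $\eta \in Y(F)$.

We extend~$\chi$ to~$Z_0(\cX_F)$ by zero on the points outside~$Y_F$.
Let $\spe \colon Z_0(X_K) \to Z_0(\cX_F)$ be the specialization map,
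which takes a zero-cycle to the intersection of its closure with the special fiber.

\begin{proposition}
\label{proposition:specialization}
The composition $\chi \circ \spe$ factors through~$\CH_0(X_K)$.
\end{proposition}

\begin{proof}
Let $\psi \colon C \to X_K$ be a morphism from a smooth projective connected curve and let $g \in K(C)^\times$.
By~\cite{Lipman} there is a regular projective model~$\cC$ of~$C$ over~$R$ such that $\psi$ extends to a morphism $\cC \to \cX_R$.
We write~$\chi$ also for $\chi \circ \psi_*$.
Let $\dv(g) = Z + Z'$ be the decomposition of the divisor of~$g$ on~$\cC$ into its horizontal and vertical parts.
We have to show that
\begin{equation*}
\chi(\dv(\pi) \cdot Z) = 0.
\end{equation*}
For a divisor~$D'$ and a vertical prime divisor~$D$
we regard $D' \cdot D$ as a class in $\CH_0(|D'| \cap D)$, as in~\cite[\S2.3]{Fulton}.
If the intersection is proper, it is an actual zero-cycle.

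We call a prime divisor on~$\cC$, vertical or horizontal, split if its function field is split.
If $D$ is split and $D' \ne D$ is a prime divisor, then $D \cdot D'$ is the pushforward of a zero-cycle on the normalization of~$D$,
all of whose residue fields are split. Hence
\begin{equation}
\label{eq:split}
\chi(D \cdot D') = 0 \qquad \text{if $D$ is split and $D' \ne D$}.
\end{equation}
If $D$ is not split, then $N$ is anisotropic over its function field.
Trivializing $\psi^*\cO(1)$ at the generic point of~$D$, we obtain from~\eqref{eq:model} the equality of valuations
\begin{equation}
\label{eq:parity}
v_D(\pi) + v_D(f) = 2\min\{v_D(x_1),\, v_D(x_2)\},
\end{equation}
where both sides may be infinite. In particular, every non-split vertical prime divisor maps to~$M_F$.

Let $B$ be the sum of the non-split vertical prime divisors~$D$ for which $v_D(\pi)$ is odd.
By~\eqref{eq:parity} we have $\psi(B) \subset Y_F$. Moreover,
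\begin{equation}
\label{eq:div-pi}
\dv(\pi) = B + 2B_1 + I_1,
\end{equation}
where $B_1$ and~$I_1$ are vertical and all components of~$I_1$ are split.
By~\eqref{eq:split} we get $\chi(\dv(\pi) \cdot Z) = \chi(Z \cdot B)$.
The components of~$B$ are projective curves mapping to~$Y_F$, so $\chi(\dv(g) \cdot B) = 0$ by Lemma~\ref{lemma:chi}.
Therefore $\chi(Z \cdot B) = \chi(Z' \cdot B)$, and it is enough to check that
\begin{equation*}
\chi(B \cdot D) = 0
\end{equation*}
for every vertical prime divisor~$D$.
If $D$ is split, it is not a component of~$B$, and this follows from~\eqref{eq:split}.
So assume that $D$ is not split; then $\psi(D) \subset M_F$.

If $\psi^*f = 0$, then $\psi(D) \subset Y_F$.
By~\eqref{eq:div-pi}, \eqref{eq:split}, and Lemma~\ref{lemma:chi} we have $\chi(B \cdot D) = \chi(\dv(\pi) \cdot D) = 0$.

If $\psi^*f \ne 0$, then~\eqref{eq:parity} shows that
\begin{equation*}
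\dv(\psi^*f) = B + 2B_2 + I_2,
\end{equation*}
where $B_2$ and~$I_2$ are effective and all components of~$I_2$ are split.
The intersections of the three summands with~$D$ are supported on $D \cap \{\psi^*f = 0\}$, which maps to~$Y_F$.
So by~\eqref{eq:split} and the projection formula
\begin{equation*}
\chi(B \cdot D) = \chi(\dv(\psi^*f) \cdot D) = \chi(\{f = 0\} \cdot \psi_*[D]),
\end{equation*}
and the right side vanishes by the second part of Lemma~\ref{lemma:chi}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:valued}}]
By Lemma~\ref{lemma:nonconstant} we have
\begin{equation*}
\chi(\spe([P_1] - [P_0])) = \alpha(\eta) - \alpha(\bar{P}_0) \ne 0.
\end{equation*}
By Proposition~\ref{proposition:specialization} the points $P_0, P_1 \in X(K)$ are not rationally equivalent.
\end{proof}

\section{Pencils of Gushel--Mukai fivefolds}
\label{section:pencils}

In this section we relate the rationality of a fivefold over~$\CC((t))$ to the Hodge structure of a complex fourfold,
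and deduce Theorem~\ref{theorem:no-criterion}.

\subsection{The statement}

Let $l$ be a linear form and $f$ a quadratic form such that
\begin{equation*}
Y = \Gr(2,V) \cap \{l = f = 0\}
\end{equation*}
is a smooth complex Gushel--Mukai fourfold. Consider the fivefold over~$\CC(t)$
\begin{equation}
\label{eq:pencil}
X = \Gr(2,V) \cap \{l^2 + tf = 0\}.
\end{equation}
It contains~$Y_{\CC(t)}$. It is smooth away from~$Y$ by Bertini's theorem,
and along~$Y$ because there the differential of its equation is $t\,df \ne 0$.

Recall that $h^{3,1}(Y) = 1$ and that $H^*(Y,\QQ)$ is the sum of the space of Hodge classes
and the transcendental part of~$H^4(Y,\QQ)$, see~\cite{DIM}.
We denote by $T \subset H^4(Y,\QQ)(1)$ this transcendental part; it is a simple Hodge structure of weight~$2$.
For a smooth projective surface~$S$ we denote by~$T(S)$ the transcendental part of~$H^2(S,\QQ)$.

\begin{theorem}
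\label{theorem:pencil}
If the fivefold~\eqref{eq:pencil} is rational over~$\CC((t))$,
then $T \cong T(S)$ for a smooth projective surface~$S$ with $p_g(S) = 1$.
\end{theorem}

\subsection{Atoms of threefolds}

We recall what we need from~\cite[\S5]{KKPY}.
Let $\Hod$ be the universal Hodge group. It is pro-reductive, it acts on the rational cohomology
of every smooth projective complex variety~$Z$, and its invariants are the Hodge classes.
The grading of cohomology by $p - q$ is induced by a cocharacter of~$\Hod_\CC$.
For a representation~$A$ of~$\Hod$ over a field containing~$\CC$ we denote by~$A^{(2)}$ the part with $p - q = 2$.

Let $Z$ be connected. Its big quantum product is
\begin{equation}
\label{eq:quantum}
a \star b = a \cup b + \sum_{\beta \ne 0,\ r \ge 0} \frac{q^\beta}{r!}\,
\mathrm{ev}_{0*}\Bigl(\mathrm{ev}_1^*a \cdot \mathrm{ev}_2^*b \cdot \prod_{i=3}^{r+2} \mathrm{ev}_i^*\tau
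\cap [\overline{M}_{0,r+3}(Z,\beta)]^{\mathrm{vir}}\Bigr).
\end{equation}
One evaluates it at a general point $(q,\tau)$ with $\tau$ in the span of the Hodge classes,
and obtains a product on~$H^*(Z,\KK)$ for a suitable algebraically closed field~$\KK$, which we enlarge to contain~$\CC$.
This product is $\Hod$-equivariant, so the $\KK$-span~$\Hdg(Z)$ of the Hodge classes is a subalgebra.
It contains the Euler vector field.

The (coarse) {\sf atoms} of~$Z$ are the generalized eigenspaces of quantum multiplication by the Euler vector field,
considered up to isomorphism as representations of~$\Hod$.
Each atom has the form
\begin{equation*}
A = e \star H^*(Z,\KK), \qquad e \in \Hdg(Z), \quad e \star e = e.
\end{equation*}
We denote by~$\At(Z)$ the formal sum of the atoms of~$Z$.

\begin{theorem}[{\cite[\S5]{KKPY}, based on~\cite{Iritani,IK}; see also~\cite{IritaniNotes}}]
\label{theorem:atoms}
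If $Z' \subset Z$ is a smooth subvariety of codimension~$c$ and $\cN$ is a vector bundle of rank~$c$ on~$Z$, then
\begin{equation*}
\At(\Bl_{Z'}Z) = \At(Z) + (c-1)\At(Z'),
\qquad
\At(\PP_Z(\cN)) = c\At(Z).
\end{equation*}
\end{theorem}

Let $\nu(Z)$ be the number of atoms~$A$ of~$Z$ such that
\begin{equation*}
\dim A^{(2)} = 1 \qquad\text{and}\qquad \Hom_{\Hod}(T \otimes \KK, A) \ne 0.
\end{equation*}
Exactly one atom~$A$ of~$Y$ has $A^{(2)} \ne 0$.
It is a nontrivial subrepresentation of the sum of $T \otimes \KK$ and a trivial representation, hence
\begin{equation}
\label{eq:nu-y}
\nu(Y) = 1.
\end{equation}

\begin{proposition}
\label{proposition:threefolds}
If $\nu(Z) \ne 0$ for some~$Z$ with $\dim(Z) \le 3$, then $T \cong T(S)$ for a smooth projective surface~$S$ with $p_g(S) = 1$.
\end{proposition}

\begin{proof}
Let $A = e \star H^*(Z,\KK)$ be an atom counted by~$\nu(Z)$, and let $e_i$ be the component of~$e$ in~$H^{2i}(Z,\KK)$.
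Set $W = H^*(Z,\KK)^{(2)}$, so that $A^{(2)} = e \star W$.
A class $\sigma \in H^{2,0}(Z)$ has degree zero on all curves, so the divisor axiom gives
\begin{equation}
\label{eq:classical}
\sigma \star a = \sigma \cup a \qquad \text{for all } a \in H^*(Z,\KK).
\end{equation}
Since $W \ne 0$, we have $\dim(Z) \ge 2$.
If $Z$ is a surface, then $W = H^{2,0}(Z) \otimes \KK$ and $e \star \sigma = e_0\sigma$.
Hence $\dim A^{(2)} = 1$ implies $p_g(Z) = 1$, and we set $S = Z$.

If $Z$ is a threefold with an ample class~$H$, then by the hard Lefschetz theorem
$W$ has dimension~$2h^{2,0}(Z)$ and is spanned by the classes $\sigma$ and $\sigma \cup H = \sigma \star H$, where $\sigma \in H^{2,0}(Z)$.

First, assume that $Z$ is not uniruled. Let $a,b \in \Hdg(Z)$.
Each term of the sum in~\eqref{eq:quantum} is supported on a proper closed subset of~$Z$ which is a union of rational curves.
So its component in~$H^0$ vanishes, and its component in~$H^2$ is a combination of classes of uniruled surfaces.
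These classes are killed by~$\sigma$, because a resolution of a uniruled surface has no holomorphic $2$-forms.
The components of higher degree are Hodge classes, so they are killed by~$\sigma$ for reasons of type.
Using~\eqref{eq:classical} we obtain
\begin{equation*}
e \star (\sigma \cup b) = \sigma \cup (e \star b) = e \cup \sigma \cup b.
\end{equation*}
Thus $e$ acts on~$W$ by the cup product, hence with the single eigenvalue~$e_0$.
Being idempotent, it acts as zero or as the identity. Then $\dim A^{(2)}$ is even, which is a contradiction.

So $Z$ is uniruled. Since $h^{2,0}(Z) \ne 0$, the base of its maximal rationally connected fibration is a surface~$S$,
which we take smooth and projective.
Blowups of points and curves do not change~$\nu$, so we may assume from the start that the fibration is a morphism $Z \to S$.
It induces isomorphisms of the spaces~$H^{2,0}$ and of the transcendental parts of~$H^2$.
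Let $C$ be its general fiber. We have $e \star \sigma = e_0\sigma + e_1 \cup \sigma$, and
\begin{equation*}
\int_Z e_1 \cup \sigma \cup \sigma' = (e_1 \cdot C) \int_S \sigma \cup \sigma'
\qquad \text{for all } \sigma' \in H^{0,2}(S).
\end{equation*}
Since $H^{3,1}(Z)$ is dual to $H^{0,2}(Z) = H^{0,2}(S)$,
the map $\sigma \mapsto e \star \sigma$ is zero if $e_0 = e_1 \cdot C = 0$ and injective otherwise.
If it is zero, then $e \star \sigma \star H = 0$ as well, and $A^{(2)} = 0$.
So it is injective, and again $p_g(S) = 1$.

In both cases the even cohomology of~$Z$, as a representation of~$\Hod$,
is a sum of a trivial representation and copies of~$T(S)$.
The odd cohomology admits no nonzero maps from~$T$, by the parity of $p - q$.
Hence $\Hom_{\Hod}(T,T(S)) \ne 0$. Both Hodge structures are simple of weight~$2$, so they are isomorphic.
\end{proof}

\subsection{The proof}

Let $K = \CC((t))$, and let $\LL$ be the class of the affine line in the Grothendieck ring of varieties.
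A {\sf weak N\'eron model} of a smooth proper $K$-variety~$Z$ is a smooth separated $\CC[[t]]$-scheme~$\cW$ of finite type
with generic fiber~$Z$ such that $\cW(\CC[[t]]) = Z(K)$.
By~\cite[Theorem~5.4]{Nicaise} there is a ring homomorphism, the {\sf motivic Serre invariant},
\begin{equation*}
\Ser \colon K_0(\Var_K) \longrightarrow K_0(\Var_\CC)/(\LL - 1),
\end{equation*}
which takes the class of such a~$Z$ to the class of the special fiber of any weak N\'eron model.

\begin{lemma}
\label{lemma:serre}
For the fivefold~\eqref{eq:pencil} we have $\Ser(X_K) = [Y]$.
\end{lemma}

\begin{proof}
Let $y$ be the tautological section on the total space of~$\cO(1)$ over $\Gr(2,V)_{\CC[[t]]}$,
and let $\cW$ be the subscheme of this total space defined by
\begin{equation*}
l - ty = 0, \qquad f + ty^2 = 0.
\end{equation*}
Its generic fiber is~$X_K$. Its special fiber is the total space of~$\cO_Y(1)$, cut out transversely by the two equations,
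so $\cW$ is smooth over~$\CC[[t]]$.
A $K$-point of~$X$ extends to a $\CC[[t]]$-point of the Grassmannian, and the equation $l^2 = -tf$ shows that $t$ divides~$l$ there.
Hence the point lifts to~$\cW$.
Thus $\cW$ is a weak N\'eron model, and $\Ser(X_K) = \LL[Y] = [Y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:pencil}}]
By~\cite{Bittner} the group $K_0(\Var_\CC)$ is generated by the classes of smooth projective varieties,
subject to the blowup relations.
By Theorem~\ref{theorem:atoms} the function~$\nu$ respects these relations and satisfies $\nu(Z \times \PP^1) = 2\nu(Z)$.
So it defines a group homomorphism
\begin{equation*}
\nu \colon K_0(\Var_\CC)/(\LL - 1) \longrightarrow \ZZ.
\end{equation*}
Assume that there is no surface~$S$ as in the theorem.
By Proposition~\ref{proposition:threefolds} and resolution of singularities,
$\nu$ vanishes on the classes of all varieties of dimension at most~$3$.

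If $X_K$ is rational, weak factorization over~$K$, see~\cite[\S0.3]{AKMW}, gives
\begin{equation*}
[X_K] = [\PP^5_K] + \sum_i \pm (\LL + \dots + \LL^{c_i - 1})[Z_i],
\end{equation*}
where the centers~$Z_i$ are smooth projective $K$-varieties of dimension $5 - c_i \le 3$.
The special fibers of their weak N\'eron models have dimension at most~$3$, and $\Ser(\LL) = 1$.
Therefore $\nu(\Ser(X_K)) = 0$. This contradicts Lemma~\ref{lemma:serre} and~\eqref{eq:nu-y}.
\end{proof}

\subsection{Implications for rationality criteria}

In Theorem~\ref{theorem:pencil} we may take~$S$ minimal. Then $K_S^2 \ge 0$, and Noether's formula gives
\begin{equation}
\label{eq:noether}
b_2(S) = 22 - 8h^{1,0}(S) - K_S^2 \le 22.
\end{equation}
For very general~$Y$ we have $\dim T = 22$, so the fivefold~\eqref{eq:pencil} is irrational.
To prove Theorem~\ref{theorem:no-criterion} we need a fourfold with more surfaces.

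\begin{proposition}
\label{proposition:fourfold}
There is a smooth fourfold $Y = \Gr(2,V) \cap \{l = f = 0\}$ such that
the classes of surfaces contained in~$Y$ generate $H_4(\Gr(2,V),\ZZ)$,
and $T \not\cong T(S)$ for all smooth projective surfaces~$S$ with $p_g(S) = 1$.
\end{proposition}

\begin{proof}
Start with any smooth fourfold~$Y_0$ of this form.
By~\cite[\S5.1]{DIM} the lattice $\Gamma = H^4(Y_0,\ZZ)$ is unimodular of signature~$(22,2)$,
and the image of $H^4(\Gr(2,V),\ZZ)$ in~$\Gamma$ has an orthogonal basis $\lambda_1,\lambda_2$ with $\lambda_1^2 = \lambda_2^2 = 2$.
The pushforward $\Gamma \to H_4(\Gr(2,V),\ZZ) \cong \ZZ^2$ is given by pairing with~$\lambda_1$ and~$\lambda_2$,
and it is surjective by the Lefschetz theorem.

The period of a fourfold is the oriented negative definite plane in $\langle \lambda_1,\lambda_2 \rangle^\perp \otimes \RR$
underlying $H^{3,1} \oplus H^{1,3}$.
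The local period map is a submersion~\cite[Theorem~4.4]{DIM},
so the periods of small deformations of~$Y_0$ fill an open set~$\Omega$.
We claim that there are $\mu_1,\mu_2 \in \Gamma$ with the following properties,
where $\Delta$ is the $\QQ$-span of $\lambda_1,\lambda_2,\mu_1,\mu_2$:
\begin{enumerate}
\item
$\mu_i \cdot \lambda_j \equiv \delta_{ij} \bmod 2$;
\item
$\Delta \otimes \QQ_3$ is anisotropic of dimension~$4$;
\item
some plane in~$\Omega$ is orthogonal to~$\Delta$.
\end{enumerate}
The first property holds on a nonempty open subset of $(\Gamma \otimes \ZZ_2)^2$, by the surjectivity above.
The second holds on a nonempty open subset of $(\Gamma \otimes \QQ_3)^2$.
Indeed, $\Gamma \otimes \ZZ_3$ is unimodular of rank~$24$ and determinant~$1$, hence hyperbolic.
So we can complete $\lambda_1,\lambda_2$ to an orthogonal basis of a subspace
isometric to the anisotropic form $\langle 2,2,3,3 \rangle$.
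The third holds near any pair of real vectors that are orthogonal to the period of~$Y_0$ and independent modulo~$\lambda_1,\lambda_2$,
as one sees by projecting the period to~$\Delta^\perp$.
The claim follows by weak approximation, after clearing odd denominators.

Let $Y$ be a deformation of~$Y_0$ whose period is very general among the planes in~$\Omega$ orthogonal to~$\Delta$.
Then $T = \Delta^\perp$ has dimension~$20$, and its Hodge endomorphisms are scalar.
The integral Hodge classes $\mu_1,\mu_2$ are algebraic,
because the integral Hodge conjecture holds in degree~$4$ for Gushel--Mukai fourfolds~\cite[Corollary~1.2]{Perry}.
By the first property, the images of $\lambda_1,\lambda_2,\mu_1,\mu_2$ generate $H_4(\Gr(2,V),\ZZ)$.

By the second property, $T \otimes \QQ_3$ has Witt index~$8$.
Suppose that $T \cong T(S)$, where $S$ is minimal and $p_g(S) = 1$.
Since the endomorphisms of~$T$ are scalar, the two intersection forms are proportional,
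so $T(S) \otimes \QQ_3$ also has Witt index~$8$.
By~\eqref{eq:noether} we have $b_2(S) \in \{21,22\}$, and $H^2(S,\ZZ)$ modulo torsion is unimodular.
If $b_2(S) = 21$, then $H^2(S,\QQ_3)$ has Witt index~$10$.
If $b_2(S) = 22$, the signature is~$(3,19)$ and the determinant is~$-1$, so $H^2(S,\QQ_3)$ has Witt index~$11$.
In both cases a subspace of dimension~$20$ contains an isotropic subspace of dimension~$9$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:no-criterion}}]
Let $t \in \kk$ be a local parameter at a smooth point of the curve, so that $\CC(t) \subset \kk \subset \CC((t))$.
Let $X$ be the fivefold~\eqref{eq:pencil} over~$\kk$ associated with the fourfold~$Y$ of Proposition~\ref{proposition:fourfold}.
By Theorem~\ref{theorem:pencil} it is not $\kk$-rational.

By the Lefschetz theorem, the homology and the cohomology of~$X_\bkk$ in degrees at most~$4$ are those of the Grassmannian.
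So the classes of codimension at most~$2$ are represented by restrictions of Schubert cycles.
The classes of dimension at most~$2$ are represented by cycles on $Y_\kk \subset X$:
the fourfold~$Y$ contains points and lines, and its surfaces generate $H_4(\Gr(2,V),\ZZ)$.
In particular, $X$ has a $\kk$-point and contains a surface of odd order.
It remains to apply Lemma~\ref{lemma:unirational} and Theorem~\ref{theorem:order}\eqref{item:odd}.
\end{proof}

\begin{remark}
Some smooth fourfolds~$Y$ contain a plane of order~$1$, see~\cite[\S7.1]{DIM}.
For them the fivefold~\eqref{eq:pencil} is $\CC(t)$-rational by Lemma~\ref{lemma:unirational}.
Thus rationality over~$\CC(t)$ is not constant in the connected family of fivefolds~\eqref{eq:pencil}.
\end{remark}

\begin{corollary}
\label{corollary:very-general}
For any $d \ge 1$ the generic fiber of a very general divisor of bidegree~$(d,2)$ in $\PP^1 \times \Gr(2,5)$
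is not rational over~$\CC(\PP^1)$.
\end{corollary}

\begin{proof}
For a tuple $q = (q_0,\dots,q_d)$ of quadratic forms let $X_q$ be the fivefold $\{\sum t^iq_i = 0\}$.
The irrational fivefold constructed above is~$X_{q'}$, where $q' = (l^2,f,0,\dots,0)$.
Let $\kk_0 \subset \CC$ be a countable field containing the coefficients of~$q'$,
and let the coefficients of~$q$ be algebraically independent over~$\kk_0$.

Suppose that $X_q$ is $\CC(t)$-rational. Then it is rational over~$L(t)$ for a finite extension~$L$ of~$\kk_0(q)$.
The coefficients of $q' + sq$, which lie in~$\CC(s)$, are also algebraically independent over~$\kk_0$.
Hence $X_{q' + sq}$ is rational over~$\CC(B)(t)$ for some smooth curve~$B$ finite over the $s$-line.
Near a point above $s = 0$ these fivefolds form a smooth projective family over the curve~$B_{\CC(t)}$.
Rationality specializes in such families over any field of characteristic zero~\cite[Theorem~1]{KT}.
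So $X_{q'}$ is $\CC(t)$-rational, which is a contradiction.
\end{proof}

\end{document}
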